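# Selling Privacy Without a Prior

Claude

*Autonomous unpublished manuscript*

## Abstract

An analyst wants to buy sensitive data from people whose privacy costs are unbounded and correlated with their data, so that the bids themselves leak. Fleischer and Lyu solved this problem when the correlation is known exactly. We remove that assumption and determine what its removal costs, under two measures of privacy loss.

When loss is measured against staying out, any $\varepsilon$-differentially private analysis can be financed by a truthful, ex-post individually rational market. No assumption on data or costs is needed. The expected price is $O(\varepsilon nV\log\log V)$, where $V$ is the clearing price of the corresponding non-private Vickrey auction. This is optimal for counting: up to constants, the achievable overheads are exactly the solutions of Kraft's inequality.

In Fleischer and Lyu's Bayesian model, we give an auction that knows nothing about the cost distributions and reveals exactly nothing about unpaid players. Its cost is optimal for every distribution, up to constant factors in price and accuracy.

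## 1. Introduction

In the model of Ghosh and Roth [GR], each of $n$ players holds a verifiable record. Player $i$ loses $\varepsilon v_i$ when her record is used with $\varepsilon$-differential privacy (DP) [DMNS], and only she knows her value $v_i$. If bids are not sensitive, a Vickrey auction estimates a count to within $k$ for a payment of $O(nV/k)$, where $V$ is the $\Theta(k)$-th largest value.

But a high bid may betray an embarrassing record. Ghosh and Roth asked:

> Is it possible to run an auction for private data that compensates individuals for the privacy loss they incur, simply due to the effect that their bids have on the behavior of the mechanism?

### Previous results

The answer is no if a player's loss compares her report with every report she could have made [GR]. Nissim, Vadhan and Xiao extended this impossibility to much weaker privacy notions [NVX]. The best positive results I know of are the following.

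- **Fleischer and Lyu [FL]** assume that players with record $j$ draw their values from a known distribution $F_j$. They post prices that every type accepts with the same probability. The mechanism is truthful, individually rational and accurate, and is 2-approximate against a restricted benchmark. Its privacy and accuracy guarantees rely on knowing each $F_j$ exactly. Both [LR] and [NVX] single out this assumption.
- **Ligett and Roth [LR]** need no prior. They need a fresh random sample of people for each trial price, and hence an unbounded population. In their model, truthfulness is one-sided and decliners suffer uncompensated loss.
- **Nissim, Vadhan and Xiao [NVX]** assume monotone correlation and fix a price in advance. They guarantee truthfulness for low values, and accuracy when few values are high.
- **Chaudhuri and Courtade [CC]** protect a record and a privacy demand jointly, by comparing with the player's absence. They take the demands as given, and note that correlation remains unaddressed in mechanism design.

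Related work on data acquisition [RS, CZ] allows correlated costs but does not protect the bids.

### New results

We study two narrower comparisons.

**Participation loss** compares the outcome with what would have happened had the player stayed out. Ghosh and Roth use this comparison to derive their cost function [GR, §2.3].

- Theorem 1 answers their question positively for this measure. It covers every DP algorithm and every finite population, with arbitrary unbounded values.
- Theorem 2 is a matching lower bound. Protecting the bids costs a factor $\Theta(\log\log V)$ over the Vickrey auction of comparable accuracy.

**Inference loss** compares the outcome with what would have happened had the player's record been different and her value redrawn accordingly. This is the measure of [FL]. We replace knowledge of the $F_j$ by the promise that each type has at least $m$ members.

- Theorem 3 gives an auction with exactly zero loss for unpaid players. It reaches accuracy $\alpha$ at cost $O(1/\alpha)$ times the $O(1/(\alpha^2m))$-quantile of the values.
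- Theorem 4 shows that this is optimal for every distribution, and that the promise is necessary. Exact knowledge of the prior only replaces $m$ by $n$.

Section 6 states the limits of these guarantees.

## 2. A market for any private analysis

### Model

Player $i$ has a record $d_i$ from an arbitrary set and a value $v_i\ge0$. She either abstains ($\bot$) or sends a trusted curator her record and a bid $z_i\in[0,\infty)$.

A *market* specifies, for each report profile $x$, the law $\mu_x$ of a public outcome $o$. It also specifies a privacy certificate $\lambda_i(o,z)\in[0,\infty)$ and a payment $p_i(o,z)$ of finite expectation. Abstainers have certificate and payment zero. We require three properties.

- **(C) The certificate is valid.** The laws $\mu_x$ and $\mu_{(\bot,x_{-i})}$ have the same null sets, and almost everywhere
$$\Big|\ln\frac{d\mu_x}{d\mu_{(\bot,x_{-i})}}(o)\Big|\le\lambda_i(o,z_i).$$
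- **(IR) Ex-post individual rationality.** For all $o$ and $z$, $p_i(o,z)\ge z\lambda_i(o,z)$.
- **(T) Dominant-strategy truthfulness.** For all $d_i$ and $x_{-i}$, the bid $z=v_i$ maximizes $\mathbb E[p_i(o,z)-v_i\lambda_i(o,z)]$.

By (IR), nobody gains by abstaining. We therefore impose these conditions only on profiles $x$ without abstainers.

Condition (C) covers a player's record, her bid and her decision to take part. It is an outcome-dependent form of the definition in [CC]. Outcome-dependent losses appear in [FL, CCKMV, LNRWW].

The other players' payments are functions of $o$ and $x_{-i}$. So (C) holds against an observer who knows every other report and sees every other payment. As in [GR, NVX], a player's own payment is not observed.

The analyst pays an *invoice* $I(o)$, which must cover $\sum_ip_i(o,z_i)$ for all bids. The invoice is a function of $o$, so it leaks nothing further.

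Call $(\ell_t)_{t\ge0}$ a *code-length function* if $\ell_t\ge1$ for all $t$ and $\sum_te^{-\ell_t}\le1$.

**Theorem 1.** *Let $r\ge6$ be an integer. Let $\mathcal A$ be any algorithm that is $(1/r)$-DP with respect to blanking one record, and let $\ell$ be any code-length function. There is a market with the following properties on every profile.*

1. *It publishes the output of $\mathcal A$ on the database with $N$ records blanked, where $\Pr[N\ge(5+u)r]\le e^{-u}/2$ for all $u\ge0$.*
2. *Every unpaid player has certificate zero.*
3. *If $t^*$ is the least integer $t\ge0$ such that at most $r$ bids exceed $2^t$, then*
$$\mathbb E[I]=O\big(n\,2^{t^*}\ell_{t^*}/r\big).$$

*The same holds with up to $r$ abstainers, who count as infinite bids.*

**Cost.** Put $\varepsilon=1/r$ and $\ell_t=2\ln(t+2)$. The expected invoice is then $O(\varepsilon nV\log\log V)$, where $V$ is the larger of 16 and the $(r+1)$-th largest value.

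An analyst with a full-support guess $\pi$ for the law of $t^*$ can instead take $\ell_t=1+\ln(1/\pi_t)$. A wrong guess raises the invoice. It never invalidates the certificates, the incentives or the accuracy.

**Accuracy.** For a count with Laplace noise of scale $r$, the error exceeds $8r$ with probability at most $e^{-1}/2+e^{-2}<1/3$.

In general, suppose $\mathcal A$ fails with probability at most $\beta$ on the full database. By group privacy, the market fails with probability at most $e^{-u}/2+e^{5+u}\beta$ for every $u\ge0$. Optimizing $u$ bounds the failure probability by $18\sqrt\beta$.

### The mechanism

We run an ascending clock with a noisy stopping rule. A geometric price search with slowly growing precision also appears in [LR].

The difficulty is truthfulness in a fixed population. By Myerson's formula [M], a player's payment must reflect how far the clock would have run had she held out. That depends on the bids of unpaid players, which must not influence the outcome.

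We use an unbiased estimate of the Myerson payment, a general idea also used in [BKS]. In each round the clock raises a public *flag* with exactly the probability that one seller is pivotal. Each flag doubles the later rents of everyone who has already entered.

First replace $\ell_t$ by $1+\min_u(\ell_u+|t-u|)$, which is at most $2\ell_t$. The result is a code-length function, because $e^{-1}\sum_{j\in\mathbb Z}e^{-|j|}<1$. So we may assume $|\ell_t-\ell_u|\le|t-u|$.

Let $U$ be uniform on $[3,4]$, and let $\Lambda$ be an independent Laplace variable of scale 1. Define
$$\sigma_t(N)=\tfrac34\Pr\big[r(U+\Lambda/\ell_t)\ge N\big],\qquad \Delta_t(N)=\sigma_t(N)-\sigma_t(N+1),$$
and put $\rho=1+3/r\le3/2$.

The *level* $a_i$ of player $i$ is the least integer $a\ge0$ with $z_i\le2^a$. Abstainers have level $\infty$. Let $N_t=|\{i:a_i>t\}|$.

**Clock.** In rounds $t=0,1,\dots$, using fresh randomness:

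- stop with probability $\sigma_t(N_t)$;
- set $f_t=1$ (a flag) and continue with probability $\Delta_t(N_t)$;
- otherwise set $f_t=0$ and continue.

Let $T$ be the stopping round. Blank the records of players with $a_i>T$, and run $\mathcal A$ to obtain $y$. Publish $o=(T,f_0,\dots,f_{T-1},y)$.

**Certificates and payments.** Both are zero for a player of level $a>T$. For $a\le T$, they are
$$\lambda(T,a)=\frac{13}{r}\,\rho^{T-a}\sum_{t=a}^T\ell_t,$$
$$p(o,a)=2^a\lambda(T,a)+\sum_{b=a+1}^T2^{b-1}\,2^{f_a+\dots+f_{b-1}}\,\lambda(T,b).$$

**Lemma A.** *For all $t$ and $N$:*

1. *$0\le\Delta_t(N)\le3/(4r)$, and $1-\sigma_t(N+1)\le\rho\,(1-\sigma_t(N))$.*
2. *Replacing $N$ by $N+1$ changes $\ln\sigma_t$ and $\ln\Delta_t$ by at most $\ell_t/r$. It changes $\ln(1-\sigma_t-\Delta_t)$ by at most $12/r$.*
3. *If $N\le r+1$, then $\sigma_t(N)\ge2/3$. If $N\ge(5+u)r$ with $u\ge0$, then $\sigma_t(N)\le\frac12e^{-(1+u)\ell_t}$.*

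*Proof.* The density of $r(U+\Lambda/\ell_t)$ is the convolution of a uniform density of height $1/r$ with a Laplace density of scale $r/\ell_t$. So it is at most $1/r$, and a unit shift changes it by a factor of at most $e^{\ell_t/r}$. Together with $1-\sigma_t\ge1/4$, this gives part 1 and the first claim of part 2.

Next, $1-\sigma_t-\Delta_t\ge1/8$. A unit shift changes this quantity by $|2\Delta_t(N)-\Delta_t(N+1)|\le3/(2r)$. Its logarithm therefore changes by at most $12/r$.

If $N\le r+1\le7r/6$, then $\sigma_t(N)\ge\frac34(1-\frac12e^{-11/6})>2/3$. If $N\ge(5+u)r$, the event defining $\sigma_t(N)$ requires $\Lambda\ge(1+u)\ell_t$. ∎

### Proof of Theorem 1

Property 2 and (IR) are immediate from the definitions. The clock stops almost surely by Lemma A(3).

**Accuracy.** By Lemma A(3),
$$\Pr[N_T\ge(5+u)r]\le\tfrac12\sum_te^{-(1+u)\ell_t}\le e^{-u}/2.$$

**Validity of certificates.** If a player of level $a$ abstains, $N_t$ rises by one for $t\ge a$ and is unchanged for $t<a$. Outcomes with $T<a$ therefore keep exactly the same probability.

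For $T\ge a$, each round $t\in[a,T]$ changes the log-likelihood by at most $12\ell_t/r$, by Lemma A(2). Given $T$, the input to $\mathcal A$ changes in one record, which contributes at most $1/r$. The total is at most $\lambda(T,a)$.

**The flag identity.** In a round with count $N$,
$$\mathbb E\big[\mathbf 1\{\text{continue}\}\,2^{f_t}\big]=1-\sigma_t(N)+\Delta_t(N)=1-\sigma_t(N+1).\tag{1}$$
Thus weighting by $2^{f_t}$ simulates one more player holding out.

**The invoice.** Since $\rho\le3/2$ and $\ell$ is 1-Lipschitz,
$$2^{T-j}\lambda(T,T-j)\le\frac{13}{r}\,2^T(3/4)^j(j+1)^2\ell_T.$$
Summing over $j$ shows that, for an absolute constant $C_0$,
$$I(o)=C_0\,\frac nr\,2^T\ell_T\,2^{f_0+\dots+f_{T-1}}$$
covers the payments for all bids. By (1) and Lemma A(3),
$$\mathbb E\big[\mathbf 1\{T=t\}\,2^{f_0+\dots+f_{t-1}}\big]=\sigma_t(N_t)\prod_{u<t}\big(1-\sigma_u(N_u+1)\big)\le3^{-(t-t^*)_+}.$$
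Using $\ell_t\le(1+|t-t^*|)\ell_{t^*}$ and summing over $t$ gives property 3. In particular, all expected payments are finite.

**Truthfulness.** Fix $x_{-i}$. When player $i$ bids at level $b$, let $q_b(t)=\Pr[T=t]$. Let $X_b=\sum_tq_b(t)\lambda(t,b)$ be her expected certificate, and let $\Pi_b$ be her expected payment.

Levels $b$ and $b+1$ give the same counts except in round $b$. So Lemma A(1) gives $q_{b+1}(t)\le\rho\,q_b(t)$ for $t>b$. Also $\rho\,\lambda(t,b+1)\le\lambda(t,b)$. Hence
$$X_b-X_{b+1}\ge q_b(b)\lambda(b,b)\ge0.\tag{2}$$

For $a<b$, bidding at level $b$ instead of $a$ raises the count by one exactly in rounds $a,\dots,b-1$. Applying (1) to these rounds gives, for $t\ge b$,
$$\mathbb E_{\text{level }a}\big[\mathbf 1\{T=t\}\,2^{f_a+\dots+f_{b-1}}\big]=q_b(t).$$
Therefore $\Pi_a=2^aX_a+\sum_{b>a}2^{b-1}X_b$, and so
$$\Pi_a-\Pi_{a+1}=2^a(X_a-X_{a+1}).\tag{3}$$

The utility at level $a$ minus the utility at level $a+1$ is thus $(2^a-v_i)(X_a-X_{a+1})$. By (2), this is nonpositive when $2^a<v_i$ and nonnegative when $2^a\ge v_i$. So the true level is optimal. ∎

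### When the certificate is only an upper bound

One may object that a DP parameter bounds a player's harm without being equal to it [CCKMV, NVX]. The guarantees also hold for players with arbitrary bounded harms.

**Proposition B.** *Suppose player $i$'s actual cost is an arbitrary function $H(o)\in[0,v_i]$. Then bidding $v_i$ is at least as good as any higher bid, and at least as good as abstaining.*

This suffices for the analyst. Accuracy holds for all bids, and lower bids only improve the invoice bound, since $2^t\ell_t$ is nondecreasing after smoothing.

*Proof.* Couple the runs at levels $b$ and $b+1$. They can differ only through round $b$. Let $N$ be that round's count at level $b$, and put $\sigma=\sigma_b(N)$ and $\eta=\ell_b/r$.

By Lemma A(2), both $\Delta_b(N)$ and $\Delta_b(N+1)$ are at most $\eta\sigma$. So the two three-way draws are within total variation distance $2\eta\sigma$. Both runs stop with probability at most $\sigma$, and the outputs of $\mathcal A$ are then within distance $1/r$.

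The two outcome laws are therefore within distance $3\eta\,q_b(b)$, which is at most $X_b-X_{b+1}$ by (2). By (3), level $b$ is at least as good as level $b+1$ whenever $2^b\ge v_i$.

As $b\to\infty$, the outcome law converges in total variation to the law under abstention. Payments are nonnegative, so the last claim follows. ∎

## 3. Kraft's inequality is necessary

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let records be bits, let $k\ge1$ be an integer, and let $n\ge4k$. Consider any market whose estimate $y$ is within $k$ of $\sum_id_i$ with probability at least $2/3$ on every profile.*

*Suppose that, for each $t\ge0$, its expected total payment is at most $(n/k)2^t\ell_t$ whenever $2k$ players have value $2^t$ and the rest have value $0$. Then $C\ell$ is a code-length function.*

In particular, $\ell_t\ge1/C$ for all $t$, and $\ell_t\ge(\ln t)/C$ for infinitely many $t$. So $\Omega((n/k)V\log\log V)$ must be paid for arbitrarily large $V$. With $k=8r$, Theorems 1 and 2 match for every overhead function $\ell$.

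*Proof.* We show that the certificates reveal the price scale. We then use a packing argument in the style of [HT].

Apply a public uniformly random relabelling of the players. This preserves the hypotheses, and gives players with identical reports equal expected payments.

Fix a set $B$ of $2k+1\le3k$ players. Let $\mu_t$ be the outcome law when the players in $B$ bid $2^t$, the others bid $0$, and all records are $0$. Define
$$S_u(o)=\sum_{i\in B}\lambda_i(o,2^u),\qquad \tau(o)=\sup\{u:S_u(o)>1/5\}.$$

*Step 1: certificates are small in expectation.* Start from the profile of $\mu_t$ and fix $i\in B$. If $i$ bids $0$, she is one of $n-2k\ge n/2$ identical players. Her expected payment is then at most $2^{t+1}\ell_t/k$.

By (T) at value $0$, no other bid earns more. Let $\nu_{i,u}$ be the outcome law when she bids $2^u$. Then (IR) gives
$$\mathbb E_{\nu_{i,u}}\lambda_i(o,2^u)\le\delta_u:=2^{t-u+1}\ell_t/k.\tag{4}$$
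Taking $u=t$ and summing over $B$ gives $\mathbb E_{\mu_t}S_t\le6\ell_t$.

*Step 2: accuracy forces loss.* Let $\mu'_t$ be the law when the records in $B$ are changed to $1$. Make these changes one at a time, passing through $\bot$. Condition (C) gives $d\mu_t\le e^{2S_t}d\mu'_t$. Thus
$$\mu_t(y\le k,\ S_t\le1/5)\le e^{2/5}/3<1/2.$$
Since $\mu_t(y\le k)\ge2/3$, we get $\mu_t(S_t>1/5)\ge1/6$. With Step 1, this gives $\ell_t\ge1/180$.

Put $L_t=72\ell_t$. By Markov's inequality,
$$\mu_t(1/5<S_t\le L_t)\ge1/12.\tag{5}$$

*Step 3: $\tau$ is close to $t$.* Let $\nu_{i,\bot}$ be the law when $i$ abstains. By (C) and (4), its total variation distance from $\nu_{i,u}$ is
$$\mathbb E_{\nu_{i,u}}\big(1-d\nu_{i,\bot}/d\nu_{i,u}\big)_+\le\delta_u.$$
Hence $\mathbb E_{\nu_{i,\bot}}\min\{1,\lambda_i(o,2^u)\}\le2\delta_u$.

On $\{S_t\le L_t\}$ we have $d\mu_t\le e^{L_t}d\nu_{i,\bot}$. Summing over $i\in B$ and applying Markov's inequality gives
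$$\mu_t(S_t\le L_t,\ S_u>1/5)\le5\cdot3k\cdot e^{L_t}\cdot2\delta_u=60\,\ell_te^{L_t}2^{t-u}.$$
Let $g_t=\lceil\log_2(1440\,\ell_te^{L_t})\rceil$. These bounds sum to at most $1/24$ over $u>t+g_t$. With (5),
$$\mu_t(S_t\le L_t,\ t\le\tau\le t+g_t)\ge1/24.\tag{6}$$

*Step 4: packing.* Fix $K$, and choose $M>\max_{t\le K}(t+g_t)$. Condition (C) gives $d\mu_t\le e^{S_t+S_M}d\mu_M$. On the event in (6), $S_M\le1/5$. So for $t\le K$,
$$\mu_M(t\le\tau\le t+g_t)\ge e^{-L_t-1/5}/24.$$
For every value of $\tau$,
$$\sum_te^{-g_t}\mathbf 1\{t\le\tau\le t+g_t\}\le\sum_{j\ge0}e^{-j}<2.$$
Taking expectations under $\mu_M$ gives $\sum_{t\le K}e^{-L_t-g_t}\le60$.

Since $\ell_t\ge1/180$, there is an absolute $C\ge180$ with $L_t+g_t+\ln60\le C\ell_t$. Let $K\to\infty$. ∎

## 4. The Fleischer–Lyu model with unknown distributions

### Model

A database $D$ stores one of $h$ types for each player. Values are independent, and a player of type $j$ draws hers from a distribution $F_j$ on $[0,\infty)$. Let $\mathcal D_m$ be the set of databases in which every type has at least $m$ members. Define the quantiles
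$$Q_j(q)=\inf\{v:F_j(v)\ge q\},\qquad Q(q)=\max_jQ_j(q).$$

A mechanism maps $D\in\mathcal D_m$ and the bids to a random hired set $W$, payments $p$ that vanish outside $W$, and an output $y$. A hired player incurs cost $\varepsilon v_i$.

The mechanism is *admissible* if it is dominant-strategy truthful in expectation, is ex-post individually rational, and has finite expected payments on each bid profile.

It is *private for $F$* if the following hold whenever $D,D'\in\mathcal D_m$ differ only at $i$, with truthful bids drawn according to each database.

- **(Z)** The two laws of $(W,p,y)$ agree on the event $\{i\notin W\}$.
- **(DP)** The two laws of $(W,p_{-i},y)$ are within a factor $e^\varepsilon$ of each other.

Condition (Z) is the likelihood form of the perfect data privacy of [FL]. An observer who knows $F$ and everyone else's type learns nothing about an unpaid player, not even from the fact that she is unpaid.

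A mechanism is *prior-free* if it is private for every $F$. It is *$\alpha$-accurate for $F$* if, for each $D\in\mathcal D_m$, $y$ is within $\alpha$ of the fraction of type-1 players with probability at least $2/3$.

**Theorem 3.** *Let $1\le s<m$, and let $\mathcal A$ be any $\varepsilon$-DP algorithm on $s$ records. There is an admissible prior-free mechanism with these properties.*

1. *It is truthful for every realization of its coins.*
2. *The set $W$ is a uniformly random $s$-subset of the players, and $y=\mathcal A(D_W)$.*
3. *Condition (Z) holds for the auctioneer's entire view.*

*In particular, suppose $\alpha\le1$ and $m>8/\alpha^2$. There is an admissible prior-free mechanism that, for every $F$, is $\alpha$-accurate and pays at most*
$$\frac4\alpha\,Q\Big(\frac8{\alpha^2m}\Big)$$
*except with probability $he^{-3/(4\alpha^2)}$.*

The mechanism uses competition between players of the same type in place of a prior, as in prior-independent auctions [DRY]. Pools of a fixed size make the prices independent of the database.

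### The mechanism

1. For each type $j$, the database chooses a uniformly random ordered list of $m$ distinct players of that type. It gives them anonymous tickets $(j,1),\dots,(j,m)$.
2. Independently, the database draws a secret uniform $s$-subset of all players. It tells the auctioneer only the number $K_j$ of members of each type.
3. Ticket holders bid under their tickets. In each type, the auctioneer shortlists the $s$ lowest bids, breaking ties by ticket number. Let $P_j$ be the $(s+1)$-th lowest bid of type $j$.
4. The auctioneer hires the $K_j$ shortlisted tickets of type $j$ with the smallest ticket numbers. Their holders identify themselves and are each paid $\varepsilon P_j$.
5. The auctioneer publishes $W$, the prices $(P_j)$, and $y=\mathcal A(D_W)$.

### Proof of Theorem 3

**Incentives.** Fix the coins and the other bids. Let $\zeta$ be the $s$-th lowest of the other bids in a ticket holder's pool. She is shortlisted if she bids below $\zeta$, and not if she bids above it.

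Whenever she is shortlisted, $P_j=\zeta$ and the rest of the shortlist is the same. Whether she is then hired does not depend on her bid. So she faces either the posted price $\varepsilon\zeta$ or no offer. This proves property 1 and admissibility.

**The auctioneer's view.** Let $Z$ be the array of bids indexed by ticket. Conditional on all of the database's coins, $Z$ has law $\bigotimes_jF_j^{\otimes m}$. So $Z$ is independent of those coins, and its law does not depend on $D$.

The hired tickets are determined by $Z$ and $(K_j)$. Let $n_j$ be the number of players of type $j$. Fix an $s$-set $S$ with $k_j$ members of type $j$. Given $Z$, the probability that $W=S$ with any particular type-respecting matching to the hired tickets is
$$\frac{\prod_j\binom{n_j}{k_j}}{\binom ns}\cdot\prod_j\frac1{k_j!\binom{n_j}{k_j}}=\frac1{\binom ns\prod_jk_j!}.$$

The auctioneer's entire view can therefore be generated as follows. Draw $Z$ and a uniform $s$-set $W$ independently. Read $D_W$, which determines $(K_j)$ and hence the hired tickets. Match these tickets to $W$ uniformly within types, and run $\mathcal A$.

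This procedure never reads $D_i$ for $i\notin W$. That proves properties 2 and 3.

The law of $(W,(P_j))$ does not depend on $D$. The payments $p_{-i}$ are a function of this pair and $D_{-i}$. So (DP) follows from the privacy of $\mathcal A$.

**Accuracy and cost.** Take $s=\lceil3/\alpha^2\rceil\le4/\alpha^2$ and $\varepsilon=\alpha$. Let $\mathcal A$ add Laplace noise of scale $1/\varepsilon$ to the type-1 count and divide by $s$. The estimate is unbiased, with variance at most
$$\frac1{4s}+\frac2{(\varepsilon s)^2}\le\frac{11}{36}\alpha^2.$$
Chebyshev's inequality gives $\alpha$-accuracy.

The total payment is at most $\varepsilon s\max_jP_j$. By the Chernoff bound,
$$\Pr[P_j>Q_j(2s/m)]\le\Pr[\mathrm{Bin}(m,2s/m)\le s]\le e^{-s/4}.$$
A union bound over types finishes the proof. ∎

**Remark.** Fleischer and Lyu also protect a hired player's own payment, at the price of individual rationality holding only in expectation. Their device works here too. Run $\mathcal A$ with parameter $\varepsilon/2$, and add independent Laplace noise of scale $2(\max_jP_j-\min_jP_j)$ to each hired player's payment.

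## 5. What the prior is worth

**Theorem 4.** *Suppose there are two types, $0$ and $1$. Let $c=10^{-7}$, $\alpha\le10^{-3}$ and $n\ge\max\{4m,24/\alpha^2\}$. Fix any $F$ and any $\varepsilon>0$. Consider an admissible mechanism that is private and $\alpha$-accurate for $F$.*

1. *On some $D\in\mathcal D_m$, with probability at least $1/32$, it pays at least $(c/\alpha)\,Q(c/(\alpha^2n))$.*
2. *If it is prior-free, then $m\ge c/\alpha^2$, and the bound in part 1 holds with $m$ in place of $n$.*

Part 2 matches Theorem 3 for every $F$.

Part 1 is matched by the posted prices of [FL] with the payment noise omitted. For continuous $F$, take $\varepsilon=\alpha$ and acceptance probability $6/(\alpha^2n)$. This is $\alpha$-accurate at expected cost at most $(6/\alpha)Q(6/(\alpha^2n))$. So their mechanism is optimal among all admissible private mechanisms, up to constant factors in price and accuracy.

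When $m=\Theta(n)$, exact knowledge of the prior buys only a constant factor in accuracy.

The proof uses truthfulness only through one consequence. Truthfulness at value $0$ and individual rationality give
$$\varepsilon z\Pr[i\in W\mid z,z_{-i}]\le\mathbb E\,p_i(z,z_{-i})\le\mathbb E\,p_i(0,z_{-i})<\infty.$$
Hence, for each fixed $z_{-i}$,
$$\Pr[i\in W\mid z,z_{-i}]\to0\quad\text{as }z\to\infty.\tag{7}$$

For a database $D$, let $A$ be its set of type-1 players. For a set $S$, form $D^S$ by changing type-1 players outside $S$ to type 0, one at a time, until $\max\{m,|S\cap A|\}$ of type 1 remain. Every database along the way lies in $\mathcal D_m$. By (Z), the laws of $(W,p,y)$ under $D$ and $D^S$ agree on $\{W=S\}$.

**Lemma C.** *An admissible prior-free mechanism almost surely hires at most $m$ players of each type.*

*Proof.* Suppose that for some $D$ and $F$, more than $m$ type-1 players are hired with positive probability. Choose such a pair with $N=|A|$ minimal. Then $N>m$.

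For every family $F'$, the event $m<|W\cap A|<N$ has probability zero under $D$. Otherwise some $D^S$ would be a smaller counterexample. Therefore
$$\varphi(F'):=\Pr_{D,F'}[A\subseteq W]=1-\sum_{S:\,|S\cap A|\le m}\Pr_{D^S,F'}[W=S],$$
and $\varphi(F)>0$.

Let $G$ be any distribution. Let $F^\theta$ keep $F_0$ and replace $F_1$ by $\theta F_1+(1-\theta)G$. Each $D^S$ in the sum has exactly $m$ type-1 players. So $\varphi(F^\theta)$ is a polynomial in $\theta$ of degree at most $m$.

Fix an integer $J$. Choose $w_1<\dots<w_J$ successively, so that any player in $A$ who bids $w_k$ is hired with probability at most $1/J$ in each of the following situations: type-0 bids are drawn from $F_0$, and each other bid in $A$ is either drawn from $F_1$ or fixed at one of $w_1,\dots,w_{k-1}$. There are finitely many situations, so (7) and dominated convergence make this choice possible.

Take $G$ uniform on $\{w_1,\dots,w_J\}$. With probability $\theta^N$, all bids in $A$ come from $F_1$. Otherwise, the draws from $G$ are distinct except with probability at most $N^2/J$. When they are distinct, the holder of the largest is hired with probability at most $1/J$. Thus
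$$|\varphi(F^\theta)-\theta^N\varphi(F)|\le(N^2+1)/J\qquad\text{for all }\theta\in[0,1].$$

So $\theta^N\varphi(F)$ is a uniform limit of polynomials of degree at most $m<N$. These polynomials form a closed space, a contradiction. Type 0 is symmetric. ∎

**Lemma D.** *Let $q\in(0,1)$ and $\xi=Q_1(q)$. Let $R$ count the hired type-1 players who are paid less than $\varepsilon\xi$. For every admissible mechanism and every $D\in\mathcal D_m$, we have $\mathbb ER\le nq$. If the mechanism is prior-free, then $\mathbb ER\le mq$.*

*Proof.* By individual rationality, each player counted by $R$ has value below $\xi$. Such a value has probability $\theta_0\le q$ under $F_1$. This proves the first claim, and also the second when $\theta_0=0$.

Otherwise, let $F^<$ and $F^\ge$ be $F_1$ conditioned on being below $\xi$ and at least $\xi$. Replace $F_1$ by $\theta F^<+(1-\theta)F^\ge$, so that $\theta=\theta_0$ recovers $F_1$.

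For $|S\cap A|\le m$, compute in $D^S$ and condition on the number $j$ of type-1 values below $\xi$. This gives
$$\Pr_D[W=S,\ R=u]=\sum_{j=0}^m\kappa_{S,u,j}\binom mj\theta^j(1-\theta)^{m-j}.$$
The coefficients $\kappa_{S,u,j}$ are nonnegative, do not depend on $\theta$, and vanish for $u>j$.

By Lemma C, these probabilities sum to 1 for every $\theta$. The Bernstein polynomials are linearly independent, so $\sum_{S,u}\kappa_{S,u,j}=1$ for each $j$. Hence
$$\mathbb ER\le\sum_jj\binom mj\theta^j(1-\theta)^{m-j}=m\theta.$$
Set $\theta=\theta_0$. ∎

Now put
$$x=12\alpha,\qquad d_1=\frac1{100x^2},\qquad d_2=\frac1{8x\varepsilon},\qquad d=\max\{d_1,d_2\}.$$
Note that $d_1\ge69$.

**Lemma E.** *Under the hypotheses of Theorem 4, there is $D\in\mathcal D_m$ on which more than $d/4$ type-1 players are hired with probability at least $1/16$.*

*Proof.* Fix $m$ players of each type, and call the others *free*. At least $n/2$ players are free. Under $\mathbb P_\gamma$, each free player independently has type 1 with probability $(1+\gamma)/2$. Let $a$ and $b$ count the hired free players of types 1 and 0, and let $w=a+b$.

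Let $\delta$ be the total variation distance between the laws of $y$ under $\mathbb P_0$ and $\mathbb P_x$. The two mean type-1 fractions differ by at least $x/4=3\alpha$. By Chebyshev's inequality, each fraction is at least $\alpha/2$ from its mean with probability at most $1/(\alpha^2n)\le1/24$. Accuracy therefore gives
$$\delta\ge1-2(1/3+1/24)=1/4.$$

*Sampling error.* By (Z), the likelihood of $(W,y)$ depends only on $D_W$. So the density of $(W,D_W,y)$ under $\mathbb P_\gamma$ relative to $\mathbb P_0$ is
$$L_\gamma=(1+\gamma)^a(1-\gamma)^b.$$
Use $\mathbb E_0L_{-\gamma}=1$ and the inequality $\ln(1+t)\ge t-t^2$ for $|t|\le1/2$. This gives
$$\mathbb E_0\exp\big(\gamma(b-a)-\gamma^2w\big)\le1\qquad(0\le\gamma\le1/2).\tag{8}$$
Take $\gamma=d_1^{-1/2}$ and use $t_+\le e^{t-1}$. We obtain $\mathbb E_0[(b-a)_+\mathbf 1\{w\le d_1\}]\le\sqrt{d_1}$.

Also $(1-L_x)_+\le(-\ln L_x)_+\le x(b-a)_++x^2w$. Hence
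$$\tfrac14\le\delta\le\mathbb E_0(1-L_x)_+\le\mathbb P_0(w>d_1)+x\sqrt{d_1}+x^2d_1.$$
The last two terms sum to $0.11$, so $\mathbb P_0(w>d_1)\ge1/8$.

*Privacy noise.* Obtain $\mathbb P_x$ from $\mathbb P_0$ by independently changing each free type 0 to type 1 with probability $x$. Consider an event $\{W=S,\ y\in Y\}$, where $S$ has $w$ free players.

A change outside $S$ preserves its probability, by (Z). A change inside $S$ multiplies it by at least $e^{-\varepsilon}$, by (DP). So its probability under $\mathbb P_x$ is at least
$$\big(1-x(1-e^{-\varepsilon})\big)^w\ge1-x\varepsilon w$$
times its probability under $\mathbb P_0$. Thus $\delta\le\mathbb P_0(w>d_2)+x\varepsilon d_2$, which gives $\mathbb P_0(w>d_2)\ge1/8$.

*Balance.* We have shown $\mathbb P_0(w>d)\ge1/8$. If $w>d$ and $a\le w/4$, the exponent in (8) with $\gamma=1/4$ exceeds $d/16$. That event has probability at most $e^{-d/16}<1/16$.

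So $\mathbb P_0(a>d/4)\ge1/16$, and some fixed $D$ does at least as well. ∎

*Proof of Theorem 4.* Put $M=n$ in part 1 and $M=m$ in part 2. In part 2, Lemmas C and E give $m>d_1/4\ge c/\alpha^2$.

In both parts, let $q=d_1/(256M)$. Then $c/(\alpha^2M)\le q<1$. By symmetry between the types, assume $Q(q)=Q_1(q)=:\xi$.

Take $D$ from Lemma E. Lemma D and Markov's inequality give $\Pr[R\ge d/8]\le1/32$. So with probability at least $1/32$, at least $d/8$ players are each paid at least $\varepsilon\xi$. The total payment is then at least
$$\frac{d_2\,\varepsilon\,\xi}{8}=\frac{\xi}{768\,\alpha}\ge\frac c\alpha\,Q\Big(\frac c{\alpha^2M}\Big).\qquad∎$$

### Direct contact cannot work

Theorem 3 has the database hand out anonymous tickets, whereas the auctioneer in [FL] contacts players directly. Without a prior, some such change is unavoidable.

**Proposition F.** *Suppose each player communicates only with the auctioneer, under her own name, using a strategy that does not depend on $F$. Verification of her type counts as her message. Suppose there are countably many transcripts, and the transcript determines $W$.*

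*If the mechanism is admissible and the transcript satisfies (Z) for every $F$, then no player whose type has more than $m$ members is ever hired.*

*Proof.* The probability of a transcript $\omega$ factors as
$$\phi(\omega;D_i,z_i)\,\psi(\omega;D_{-i},z_{-i}).$$
Fix $z_{-i}$ and a transcript with $i\notin W$ and $\psi>0$. Take distributions with atoms at all entries of $z_{-i}$. The average of $\psi$ is then positive and cancels in (Z). So, for any other type $j$,
$$\int\phi(\omega;D_i,z)\,dF_{D_i}(z)=\int\phi(\omega;j,z)\,dF_j(z).$$

Moving one additional atom of $F_{D_i}$ shows that $\phi(\omega;D_i,z)$ is constant in $z$. Thus $\Pr[i\notin W]$ does not depend on her bid. By (7), it equals 1. ∎

## 6. Scope

The results do not contradict [GR, NVX], whose measure of loss is more demanding than either measure used here.

In Theorem 1, an unpaid player loses nothing *by participating*. An observer may still infer something from her value being high. By (C), the log-likelihood ratio between any two of her reports is at most $2\lambda(T,0)$, but that inference is not compensated. If many more than $r$ players abstain, contrary to their incentives, the clock may never stop. Theorem 2 concerns markets as defined in Section 2, where a player can compute her certificate and payment from the outcome and her own bid.

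Theorem 3 eliminates inference about unpaid players. It needs the promise on $m$ and a database that issues tickets. Like the privacy definition of [FL], it averages over the other players' values. Unlike their mechanism, it does not remain exactly private against an observer who knows those values.
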